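# Exact inhomogeneous transference over fields of power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugeaud and Zhang proved transference inequalities between homogeneous and inhomogeneous exponents over $\mathbb F_q((z^{-1}))$. We replace them by an identity valid for every target. For a fixed matrix we determine all values of both inhomogeneous exponents and the Hausdorff dimensions of their level sets. We prove a zero–full law for Hausdorff measures, for every monotone approximating function. We also find the first-order asymptotics of the dimension of the set of $\varepsilon$-badly approximable targets.

## 1. Introduction

Let $R=\mathbb F_q[z]$ and $K=\mathbb F_q((z^{-1}))$, with $|z|=q$. Vectors carry the supremum norm, and $\langle\xi\rangle$ is the distance from $\xi$ to the polynomial vectors. Let $\mu$ be the Haar probability measure on $\mathbb T=(K/R)^n$. A *ball of level $r$* is an open ball of radius $q^{-r}$, where $r\ge0$ is an integer. It has measure $q^{-nr}$. We write $\dim$ for Hausdorff dimension.

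Fix an $n\times m$ matrix $A$ over $K$. As in [BZ], we assume throughout that $A^Ty\notin R^m$ for all nonzero $y\in R^n$. Let $\mathcal O$ be the image of $AR^m$ in $\mathbb T$, a countable set.

The exponent $\omega(A,\theta)$ is the supremum of the $w$ for which
$$\langle Ax-\theta\rangle\le H^{-w},\qquad |x|\le H$$
has a solution $x\in R^m$ for arbitrarily large $H$. The exponent $\hat\omega(A,\theta)$ requires a solution for all large $H$. Taking $\theta=0$ and $x\ne0$ defines $\omega(A)$ and $\hat\omega(A)$. Put
$$\mathrm{Bad}^\varepsilon(A)=\Big\{\theta:\liminf_{|x|\to\infty}|x|^{m/n}\langle Ax-\theta\rangle\ge\varepsilon\Big\}.$$

### Previous results

The main theorem of Bugeaud and Zhang [BZ, Theorem 1.2], modelled on Bugeaud–Laurent [BL], states that
$$\omega(A,\theta)\ge\frac1{\hat\omega(A^T)},\qquad \frac1{\omega(A^T)}\le\hat\omega(A,\theta)\le\omega(A)\qquad(\theta\notin\mathcal O),\tag{1}$$
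with equality in both lower bounds for almost all $\theta$. For $m=n=1$ they construct particular $A$ for which $\hat\omega(A,\cdot)$ takes every value allowed by (1). They also obtain $n-\dim\mathrm{Bad}^\varepsilon(A)=O(1/\log(1/\varepsilon))$, and for $m=n=1$ they decide when this codimension vanishes for some $\varepsilon$.

Kim, Lim and Paulin [KLP] proved for all $m,n$ that it vanishes for some $\varepsilon$ exactly when $A$ is singular on average. Otherwise they proved
$$n-\dim\mathrm{Bad}^\varepsilon(A)\ge c(A)\,\varepsilon^n/\log(1/\varepsilon).\tag{2}$$
The real case is treated in [KKL].

For real matrices, the most complete metric results I know are those of Kim and Neckrasov. They extend the one-dimensional work [FK, KRW, KL].

* In [KN1] they prove a Lebesgue zero–one law for dyadically regular approximating functions. They give two tests for Hausdorff measure, which are not complementary. They also show that the $w$-approximable targets have dimension $\min(n,m/w)$, under a divergence condition that holds for nonsingular $A$.
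* In [KN2] they compute the dimensions of those level sets of $\hat\omega(A,\cdot)$ that are nonempty.

### New results

Write $A=\sum_kA_kz^{-k}$. For integers $s,t\ge0$, let $h(s,t)$ be the rank over $\mathbb F_q$ of the block Hankel matrix
$$(A_{i+j-1})_{1\le i\le s,\ 1\le j\le t}.$$

**Theorem 1.** There is an $\mathbb F_q$-basis $(e_i)_{i\ge1}$ of $R^n$ with the following properties. Write $|e_i|=q^{a_i}$ and $\langle A^Te_i\rangle=q^{-b_i-1}$, and let $\sigma_i(\theta)$ be the coefficient of $z^{-1}$ in $e_i\cdot\theta$.

**(a)** For every $\theta\in\mathbb T$ and $t\ge0$,
$$\min_{|x|<q^t}\langle Ax-\theta\rangle=q^{-1-d_\theta(t)},\qquad d_\theta(t)=\min\{a_i:\ b_i\ge t,\ \sigma_i(\theta)\ne0\},$$
where $\min\emptyset=\infty$.

**(b)** The set of values of $\omega(A,\cdot)$ on $\mathbb T\setminus\mathcal O$ is $[1/\hat\omega(A^T),\infty]$. For every finite $w>0$ in this interval,
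$$\dim\{\theta:\omega(A,\theta)=w\}=\dim\{\theta:\omega(A,\theta)\ge w\}=\Delta(w):=\limsup_{t\to\infty}\ \min_{1\le r\le\lceil wt\rceil}\frac{h(r,t)}r.$$

**(c)** The set $\operatorname{Spec}A$ of values of $\hat\omega(A,\cdot)$ on $\mathbb T\setminus\mathcal O$ is the set of limit points in $[0,\infty]$ of the sequence $(a_i/b_i)$. For $v\in\operatorname{Spec}A$,
$$\dim\{\theta:\hat\omega(A,\theta)=v\}=\inf_{v'<v}\ \liminf_{r\to\infty}\frac{\#\{i:v'b_i\le a_i<r\}}r.$$

**(d)** Suppose also that $Ax\notin R^n$ for all nonzero $x\in R^m$. Then
$$\min\operatorname{Spec}A=1/\omega(A^T),\qquad\max\operatorname{Spec}A=\omega(A).$$
Moreover, $\operatorname{Spec}A$ is a finite disjoint union of closed intervals $J_1,\dots,J_p$, possibly points. There are positive integers $m_j,n_j$ with
$$\sum m_j=m,\qquad\sum n_j=n,\qquad m_j/n_j\in J_j.$$
Conversely, every such decomposition of $(m,n)$ with distinct ratios $m_j/n_j$ occurs for some $A$.

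So under the hypothesis of (d), all three bounds in (1) are attained for every matrix. The spectrum is an interval for every such matrix if and only if $\min(m,n)=1$ or $m=n=2$.

For example, let $A$ be block diagonal with badly approximable blocks of sizes $1\times1$ and $1\times2$. Then $h(r,t)=\min(r,t)+\min(r,2t)+O(1)$ and $\operatorname{Spec}A=\{1,2\}$. For $1<w<2$ we get $\Delta(w)=1+1/w<\min(n,m/w)$.

An *approximating function* is a non-increasing $\psi:[1,\infty)\to(0,1]$ tending to $0$. Put
$$W(\psi)=\{\theta:\langle Ax-\theta\rangle<\psi(|x|)\text{ for infinitely many }x\},\qquad s(t)=\lfloor-\log_q\psi(q^{t-1})\rfloor.$$
Let $t_1<t_2<\cdots$ be the integers $t\ge1$ with $s(t+1)>s(t)$, and put $s_k=s(t_k)$. We call the pairs $(s_k,t_k)$ the *corners* of $\psi$. Both coordinates increase strictly.

A *dimension function* is a positive non-decreasing $f$ with $f(0+)=0$ and $f(x)/x^n$ non-increasing. We define the Hausdorff measure $\mathcal H^f$ by giving a ball of level $r$ the cost $f(q^{-r})$. Put
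$$S_f(\psi)=\sum_kf(q^{-s_k})\,q^{h(s_k,t_k)}.$$

**Theorem 2.** For every approximating function $\psi$ and dimension function $f$,
$$\mathcal H^f(W(\psi))=\begin{cases}0&\text{if }S_f(\Psi)<\infty\text{ for some approximating function }\Psi\ge\psi,\\ \mathcal H^f(\mathbb T)&\text{otherwise.}\end{cases}$$
For Haar measure only $\Psi=\psi$ need be tested: $\mu(W(\psi))$ is $0$ or $1$ according as $\sum_kq^{h(s_k,t_k)-ns_k}$ converges or diverges.

Finally, define
$$\rho(A)=\lim_{\eta\to0}\limsup_{T\to\infty}\frac1T\#\{1\le\nu\le T:\ \langle Ax\rangle\ge\eta q^{-m\nu}\text{ whenever }0<|x|<q^{n\nu}\}.$$
Thus $\rho(A)=0$ means that $A$ is singular on average. Let $g=\gcd(m,n)$. Since $|x|^m\langle Ax-\theta\rangle^n\in q^{g\mathbb Z}\cup\{0\}$, it suffices to study $\mathrm{Bad}^\varepsilon(A)$ for $\varepsilon^n\in q^{g\mathbb Z}$.

**Theorem 3.** Let
$$\kappa=\frac{g\,(q^m-1)(q^n-1)}{m\,(q^g-1)\ln q}.$$
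As $\varepsilon\to0$ with $\varepsilon^n\in q^{g\mathbb Z}$,
$$\dim\mathrm{Bad}^\varepsilon(A)=n-\big(\kappa\rho(A)+o(1)\big)\varepsilon^n.$$
Moreover, $\dim\mathrm{Bad}^\varepsilon(A)\ge n-4\kappa\rho(A)\varepsilon^n$ for every such $\varepsilon\le q^{-1-m/n}$.

This removes the logarithm from (2), gives the matching opposite bound, and identifies the constant. It is a fixed-matrix counterpart of the homogeneous theorems of Hensley [He] and Simmons [Si].

The dimension formula in Theorem 1(c) is the function field counterpart of [KN2, Proposition 1.6]. To my knowledge, Theorems 1(b), 1(d), 2 and 3 have no counterpart of this generality over $K$ or over $\mathbb R$. We work in the setting of [BZ] and do not treat the weights or general global function fields of [KLP].

The digits $\sigma_i$ play the role that Ostrowski expansions play for $m=n=1$ in [KNa, BZ]. Hankel matrices were used for inhomogeneous problems in [BNP].

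## 2. Digits

For integers $s,t\ge0$ put
$$V(s,t)=\{\theta:\langle Ax-\theta\rangle<q^{-s}\text{ for some }|x|<q^t\},$$
$$Y(s,t)=\{y\in R^n:|y|<q^s,\ \langle A^Ty\rangle<q^{-t}\}.$$
The Hankel matrix sends the coefficients of $x$, where $|x|<q^t$, to the coefficients of $z^{-1},\dots,z^{-s}$ in $Ax$. Hence $V(s,t)$ is a union of $q^{h(s,t)}$ balls of level $s$.

The left kernel of this matrix is $Y(s,t)$. The right kernel is $\{x:|x|<q^t,\ \langle Ax\rangle<q^{-s}\}$. Their dimensions over $\mathbb F_q$ are, respectively,
$$N(s,t)=ns-h(s,t),\qquad N^*(s,t)=mt-h(s,t).$$
The image of a matrix is the annihilator of its left kernel. So $\theta\in V(s,t)$ if and only if the coefficient of $z^{-1}$ in $y\cdot\theta$ vanishes for all $y\in Y(s,t)$.

**Lemma 4.** There is a basis $(e_i)$ of $R^n$ such that each $Y(s,t)$ is spanned by the $e_i$ with $i$ in
$$I(s,t)=\{i:a_i<s,\ b_i\ge t\}.$$

*Proof.* Fix $a\ge0$. The images of the spaces $Y(a+1,t)$, $t\ge0$, in the $n$-dimensional space $Y(a+1,0)/Y(a,0)$ form a decreasing chain. It begins with the whole space and, by the assumption on $A^T$, ends with $0$. Choose a basis adapted to this chain.

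For each basis vector, let $b$ be the largest integer such that the vector lies in the image of $Y(a+1,b)$, and lift it to $e\in Y(a+1,b)$. Then $|e|=q^a$ and $\langle A^Te\rangle=q^{-b-1}$. Any $y\in Y(a+1,t)$ differs from an element of $Y(a,t)$ by a combination of the lifts with $b\ge t$. Induction on $a$ finishes the proof. ∎

Order the basis so that $a_i$ is non-decreasing. Exactly $nr$ indices have $a_i<r$, and prescribing their digits $\sigma_i(\theta)$ is the same as prescribing a ball of level $r$. Thus $\theta\mapsto(\sigma_i(\theta))$ is a bijection $\mathbb T\to\mathbb F_q^{\mathbb N}$. Under $\mu$ the digits are independent and uniform. Moreover,
$$V(s,t)=\{\theta:\sigma_i(\theta)=0\text{ for all }i\in I(s,t)\},\qquad h(s,t)=\#\{i:a_i<s,\ b_i<t\}.\tag{3}$$
In particular $\#\{i:b_i<t\}\le mt$, so $b_i\to\infty$.

By (3), $\theta\in V(s,t)$ if and only if $s\le d_\theta(t)$. This proves Theorem 1(a). It also shows that $\theta\in\mathcal O$ if and only if $\theta$ has finitely many nonzero digits.

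If the digits with indices in a set $Z$ are prescribed and the others are free, the resulting set has dimension
$$\liminf_{r\to\infty}\Big(n-\frac{\#\{i\in Z:a_i<r\}}r\Big).\tag{4}$$
The upper bound comes from covering by balls of level $r$. The lower bound is the mass distribution principle for the uniform measure on the free digits.

For the corners of an approximating function $\psi$, write
$$V_k=V(s_k,t_k),\quad I_k=I(s_k,t_k),\quad N_k=\#I_k,\quad\mu_k=\mu(V_k)=q^{-N_k}.$$
If $|x|=q^{t-1}$, the inequality $\langle Ax-\theta\rangle<\psi(|x|)$ is equivalent to $\langle Ax-\theta\rangle<q^{-s(t)}$. Monotonicity of $\psi$ then gives
$$W(\psi)\cup\mathcal O=\limsup_kV_k.\tag{5}$$

## 3. Two consequences of the module structure

**Lemma 5.** For $i\in I(s,t)$ put $c_i(s,t)=\min(s-a_i,\ b_i-t+1)$. Then $1\le c_i(s,t)\le N(s,t)$. If also $i\in I(s',t')$, then
$$c_i(s,t)-c_i(s',t')\le\#\big(I(s,t)\setminus I(s',t')\big).$$

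*Proof.* Let $X=\{pe_i:p\in R,\ \deg p\le b_i\}$. If $\deg p=u\le b_i$, then $|pe_i|=q^{a_i+u}$ and $\langle A^Tpe_i\rangle=q^{u-b_i-1}$. So $X\cap Y(s,t)$ has dimension $c_i(s,t)$. The difference in the statement is therefore at most the codimension of $Y(s,t)\cap Y(s',t')$ in $Y(s,t)$. Apply Lemma 4. ∎

Write $j\sim k$ if $I_j\cap I_k\ne\emptyset$.

**Corollary 6.** The corners of any approximating function satisfy the following.

1. If $I_k\neq\emptyset$, the sets $I_j$ with $j\le k$ and $j\sim k$ have a common element. For each integer $D\ge0$, at most $4D+2$ of these $j$ satisfy $\#(I_j\triangle I_k)\le D$.
2. If all $N_k\ge L$ for an integer $L\ge1$, then $\sum_{k:\,i\in I_k}\mu_k\le2(L+1)q^{-L}$ for every $i$.
3. If $I(r,t)\ne\emptyset$, then $\sum_{k:\,s_k\ge r,\ t_k\le t}\mu_k\le4\mu(V(r,t))$.

*Proof.* For fixed $i$, the function $c(k)=c_i(s_k,t_k)$ on $\{k:i\in I_k\}$ is the minimum of a strictly increasing and a strictly decreasing function. So it takes each value at most twice.

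For part 1, the finite sets $I_j\cap I_k=I(s_j,t_k)$, $j\le k$, are nested. Choose $i$ in the smallest nonempty one and use $|c(j)-c(k)|\le\#(I_j\triangle I_k)$.

For part 2, the sum is at most $2\sum_{c\ge1}q^{-\max(c,L)}$.

For part 3, choose $i\in I(r,t)$. Each $I_k$ in the sum contains $I(r,t)$, so
$$N_k-N(r,t)\ge c(k)-c_i(r,t)\ge0.$$
Now use $2\sum_{u\ge0}q^{-u}\le4$. ∎

**Lemma 7.** For fixed $r$, the non-increasing function $t\mapsto N(r,t)$ takes at most $m+n+1$ values more than once.

*Proof.* Consider the lattice $\Lambda=\{(y,A^Ty+p):y\in R^n,\ p\in R^m\}$ in $K^{n+m}$. For $s,t\ge0$, projection to $y$ identifies
$$\Lambda(s,t)=\{(u,v)\in\Lambda:|u|<q^s,\ |v|<q^{-t}\}$$
with $Y(s,t)$. Suppose $t\ge1$ and $N(r,t-1)>N(r,t)=N(r,t+1)$. We claim that the $K$-span of $\Lambda(r,t-1)$ is strictly larger than that of $\Lambda(r,t)$. This can happen for at most $m+n$ values of $t$, so the claim proves the lemma.

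Put $\|(u,v)\|=\max(q^{-r}|u|,q^t|v|)$. By Mahler's theorem [Ma], $\Lambda$ has an $R$-basis $(v_j)$ with
$$\Big\|\sum p_jv_j\Big\|=\max_j|p_j|\,\|v_j\|.$$
The span of $\Lambda(r,t)$ is the span of the $v_j$ with $\|v_j\|<1$.

Suppose $\xi\in\Lambda(r,t-1)$ lies in this span. Then $\xi=\sum p_jv_j$, summed over these $j$, with $|p_j|\|v_j\|<q$. Splitting off the constant term of each $p_j$ gives
$$\xi\in\Lambda(r,t)+z\Lambda(r,t)=\Lambda(r,t+1)+z\Lambda(r,t+1)\subset\Lambda(r+1,t).$$
Hence $\xi\in\Lambda(r+1,t)\cap\Lambda(r,t-1)=\Lambda(r,t)$. Since $\Lambda(r,t-1)\ne\Lambda(r,t)$, the claim follows. ∎

## 4. Proof of Theorem 1

By part (a), for $\theta\notin\mathcal O$,
$$\omega(A,\theta)=\limsup_t\frac{d_\theta(t)}t,\qquad\hat\omega(A,\theta)=\liminf_t\frac{d_\theta(t)}t=\liminf_{i:\,\sigma_i(\theta)\ne0}\frac{a_i}{b_i}.\tag{6}$$
For the last equality, let $v\ge 0$. Then $d_\theta(t)\ge vt$ for all $t\ge t_0$ if and only if $a_i\ge vb_i$ whenever $\sigma_i(\theta)\ne0$ and $b_i\ge t_0$.

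Let $d(t)=\min\{a_i:b_i\ge t\}$. By Lemma 4, this is the least degree of a nonzero $y$ with $\langle A^Ty\rangle<q^{-t}$. The definitions of the homogeneous exponents therefore give
$$\limsup d(t)/t=1/\hat\omega(A^T),\qquad\liminf d(t)/t=1/\omega(A^T).$$
We have $d_\theta\ge d$, with equality if all digits of $\theta$ are nonzero. This recovers the lower bounds in (1) and shows that they are attained.

### Part (b): upper bound

Let $0<w'<w$. Every $\theta$ with $\omega(A,\theta)\ge w$ lies in $V(\lceil w't\rceil,t)$ for infinitely many $t$.

Suppose $\Delta(w')<\delta<n$. For every large $t$ there is $r_t\le\lceil w't\rceil$ with $h(r_t,t)<\delta r_t$. For fixed $r$ we have $h(r,t)=nr$ for large $t$, so $r_t\to\infty$.

For fixed $r$ the sets $V(r,t)$ are nested. Hence the union $U_r$ of those with $h(r,t)<\delta r$ consists of at most $q^{\delta r}$ balls of level $r$. Our $\theta$ lies in $\limsup U_r$, which has dimension at most $\delta$. Thus
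$$\dim\{\theta:\omega(A,\theta)\ge w\}\le\Delta(w'),$$
and this is trivial if $\Delta(w')=n$. Since $h$ is non-decreasing in $r$, we have $\Delta(w')\le(w/w')\Delta(w)$. Let $w'\to w$.

### Part (b): lower bound

By (6), a sufficiently sparse infinite set of nonzero digits gives $\omega(A,\theta)=\infty$. The level $w=1/\hat\omega(A^T)$ has full measure by [BZ, Theorem 1.2], and $\Delta\le n$. So assume $1/\hat\omega(A^T)<w<\infty$.

Put
$$J(t)=I(\lceil wt\rceil,t)=\{i:a_i/w<t\le b_i\}.$$
There is $t_0$ such that $J(t)\neq\emptyset$ for $t\ge t_0$. For a finite set $J$ of indices put
$$\delta(J)=\inf_{r\ge1}\Big(n-\frac{\#\{i\in J:a_i<r\}}r\Big).$$
Then $\Delta(w)=\limsup\delta(J(t))$.

Call $\tau\ge t_0$ *minimal* if no $J(t)$ with $t\ge t_0$ is a proper subset of $J(\tau)$. Each $J(t)$ with $t\ge t_0$ contains $J(\tau)$ for some minimal $\tau$. For this $\tau$ we have $\delta(J(\tau))\ge\delta(J(t))$, and $\tau\to\infty$ as $t\to\infty$. So there are minimal $\tau_k\to\infty$ with $\delta(J(\tau_k))\to\Delta(w)$.

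Let $C=\lceil1/w\rceil+1$. Pass to a subsequence such that every $i\in J(\tau_k)$ satisfies
$$a_i\ge k\sum_{j<k}\#J(\tau_j),\qquad a_i/w>C+b_{i'}\quad\text{for all }i'\in\bigcup_{j<k}J(\tau_j).\tag{7}$$
Let $Z=\bigcup_kJ(\tau_k)$.

*Claim: for $t\ge t_0$, one of $J(t),\dots,J(t+C)$ is not contained in $Z$.*

Otherwise, by (7), they all lie in a single $J(\tau_k)$. By minimality they all equal it. Pick $i\in J(\tau_k)$. By Lemma 5,
$$\min(\lceil wt'\rceil-a_i,\ b_i-t'+1)$$
is constant for $t\le t'\le t+C$. But the first entry takes a given value at most $\lceil1/w\rceil$ times, and the second at most once. This contradiction proves the claim.

Put $u_1=t_0$. Given $u_j$, choose among the indices $i\notin Z$ with $a_i<w(u_j+j+C)$ an index $i_j$ with largest $b_i$. Put $u_{j+1}=b_{i_j}+1$. The claim gives $b_{i_j}\ge u_j+j$, so $u_j\ge j(j-1)/2$. Maximality gives $a_{i_{j+1}}\ge wu_j$. Thus $P=\{i_1,i_2,\dots\}$ has $O(\sqrt r)$ elements with $a_i<r$.

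Consider all $\theta$ with digits $0$ on $Z$ and $1$ on $P$. They satisfy $d_\theta(\tau_k)\ge w\tau_k$. For $u_j\le t<u_{j+1}$ they also satisfy
$$d_\theta(t)\le a_{i_j}\le wt+O(\sqrt t).$$
So $\theta\notin\mathcal O$ and $\omega(A,\theta)=w$.

Given a large $r$, let $k$ be the last index for which some $i\in J(\tau_k)$ has $a_i<r$. By (7),
$$\#\{i\in Z:a_i<r\}\le r/k+\big(n-\delta(J(\tau_k))\big)r.$$
By (4), our set of targets has dimension at least $\Delta(w)$.

### Part (c)

The set of nonzero digits can be any infinite set, so (6) identifies $\operatorname{Spec}A$. Let $v\in\operatorname{Spec}A$, and let $\delta$ be the asserted dimension.

If $\hat\omega(A,\theta)=v>v'$, all but finitely many digits with $a_i<v'b_i$ vanish. By (4) and countable stability, the level set has dimension at most $\delta$.

Conversely, choose $v_r\uparrow v$ so slowly that
$$\liminf_r\frac1r\#\{i:v_rb_i\le a_i<r\}\ge\delta.$$
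Choose an infinite set $P$ of indices, of density zero, along which $a_i/b_i\to v$. Prescribe the digit $1$ on $P$, and the digit $0$ at all other $i$ with $a_i<v_{a_i}b_i$. By (6) these targets have $\hat\omega(A,\theta)=v$. By (4) they form a set of dimension at least $\delta$.

### Part (d)

The minimum was found above. Under the extra hypothesis, $N^*(s,t)=0$ for fixed $t$ and large $s$. So $\#\{i:b_i<t\}=mt$, and
$$N^*(s,t)=\#\{i:a_i\ge s,\ b_i<t\}.$$
It follows that
$$\min_{0<|x|<q^t}\langle Ax\rangle=q^{-1-\max\{a_i:\,b_i<t\}}.$$
Hence $\omega(A)=\limsup a_i/b_i=\max\operatorname{Spec}A$.

Let $v\in(0,\infty)\setminus\operatorname{Spec}A$ and $S_v=\{i:a_i<vb_i\}$. Let $\alpha(s)$ and $\beta(t)$ count the $i\in S_v$ with $a_i=s$ and with $b_i=t$, respectively. Only finitely many points $(a_i,b_i)$ lie within any given distance of the line $a=vb$. So for large $(s,t)$ within a fixed distance of this line,
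$$\alpha(s)=\dim_{\mathbb F_q}\frac{Y(s+1,t)}{Y(s,t)},\qquad\beta(t)=\dim_{\mathbb F_q}\frac{Y(s,t)}{Y(s,t+1)}.$$
For $t\ge1$, multiplication by $z$ induces injections
$$\frac{Y(s+1,t)}{Y(s,t)}\hookrightarrow\frac{Y(s+2,t-1)}{Y(s+1,t-1)},\qquad\frac{Y(s,t)}{Y(s,t+1)}\hookrightarrow\frac{Y(s+1,t-1)}{Y(s+1,t)}.$$
Thus $\alpha$ and $\beta$ are eventually monotone. Being bounded integers, they are eventually constant.

Suppose that points $v_1<\dots<v_{p-1}$ outside $\operatorname{Spec}A$ split it into $p$ nonempty pieces. The sets $S_{v_j}$ split the indices into $p$ infinite classes. By the last paragraph, class $j$ has a constant number $n_j$ of elements for each large value of $a_i$. It also has a constant number $m_j$ for each large value of $b_i$. These numbers are positive, and they sum to $n$ and $m$. Hence $p\le\min(m,n)$, and the compact set $\operatorname{Spec}A$ has finitely many components.

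Now take the pieces to be the components $J_j$. If $u>\max J_j$, all but finitely many $i$ in class $j$ satisfy $a_i<ub_i$. Counting those with $b_i<t$ gives $m_jt\le n_jut+O(1)$. Hence $m_j/n_j\le\max J_j$. Symmetrically, $m_j/n_j\ge\min J_j$.

For the converse, the Borel–Cantelli lemma shows that almost every $n_j\times m_j$ matrix $B_j$ has $\omega(B_j)\le m_j/n_j$ and $\omega(B_j^T)\le n_j/m_j$. Then $\operatorname{Spec}B_j=\{m_j/n_j\}$. For $A=\operatorname{diag}(B_1,\dots,B_p)$, the union of the bases for the blocks satisfies Lemma 4. So $\operatorname{Spec}A=\{m_1/n_1,\dots,m_p/n_p\}$. ∎

## 5. Proof of Theorem 2

If $\Psi\ge\psi$ and $S_f(\Psi)<\infty$, then (5) for $\Psi$ gives covers of $W(\psi)$ of arbitrarily small mesh and cost. So $\mathcal H^f(W(\psi))=0$.

Assume now that no such $\Psi$ exists. Put
$$\varphi(r)=q^{nr}f(q^{-r}),\qquad\gamma(r,t)=f(q^{-r})q^{h(r,t)}=\varphi(r)q^{-N(r,t)}.$$
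The function $\varphi$ is non-decreasing, and $\gamma$ is non-decreasing in $t$.

**Step 1: a covering problem.** Give the finite interval of integers
$$F(r,t)=\{k:s_k\ge r,\ t_k\le t\}$$
the price $\gamma(r,t)$. Let $\Gamma(k_0,k_1)$ be the least total price of a cover of $[k_0,k_1]$ by such intervals. We claim there is $c>0$ such that, for every $k_0$, some $k_1$ has $\Gamma(k_0,k_1)\ge c$.

Otherwise $\sup_{k_1}\Gamma(k_0,k_1)$ decreases to $0$ as $k_0\to\infty$. By concatenating finite covers, we can then cover all $k$ by intervals $F(r_j,t'_j)$ of finite total price. Since $\gamma(r,t)\ge f(q^{-r})$, we have $r_j\to\infty$.

The function $s'(t)=\min\{r_j:t'_j\ge t\}$ is non-decreasing, tends to infinity, and is at most $s(t)$. So $\Psi(q^{t-1})=q^{-s'(t)}$, extended as a step function, is an approximating function with $\Psi\ge\psi$. Its corners are among the $(r_j,t'_j)$. Hence $S_f(\Psi)<\infty$, a contradiction.

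**Step 2: weights.** Fix $k_0$ and a corresponding $k_1$. In Steps 2–4 all corner indices lie in $[k_0,k_1]$. Define successively
$$\lambda_k=\min_{0\le r\le s_k}\Big(\gamma(r,t_k)-\sum_{j<k,\ s_j\ge r}\lambda_j\Big).$$
Induction and the monotonicity of $\gamma$ in $t$ show that $\lambda_k\ge0$ and
$$\sum_{k\in F(r,t)}\lambda_k\le\gamma(r,t)\qquad\text{for all }r,t.\tag{8}$$
Each $k$ is the right end of an interval for which (8) is an equality. Starting from $k_1$ and moving left, we partition $[k_0,k_1]$ into such intervals. Hence $\sum\lambda_k\ge\Gamma(k_0,k_1)\ge c$.

Call $k$ *retained* if $\lambda_j\le q^{(j-k)/2}\lambda_k$ for all $j>k$. If $k$ is not retained, choose $j>k$ maximizing $q^{-j/2}\lambda_j$. This $j$ is retained, and $\lambda_k<q^{-(j-k)/2}\lambda_j$. Since $\sum_{u\ge0}q^{-u/2}<4$, the retained indices carry at least a quarter of the weight.

Replace all other weights by $0$. Then (8) still holds, and $\lambda:=\sum\lambda_k\ge c/4$.

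**Step 3: a bound at every scale.** With $C=5(m+n+2)$, we claim that
$$\sum_{k:\,s_k\ge r}\lambda_kq^{N(r,t_k)}\le C\varphi(r)\qquad\text{for all }r.\tag{9}$$
Split the range of $k$ into maximal intervals on which $N(r,t_k)$ is constant. By (8), each contributes at most $\varphi(r)$. By Lemma 7, at most $m+n+1$ of them have more than one element.

The singletons form at most $m+n+2$ runs, and $N(r,t_k)$ decreases strictly along each run. If $j$ is the first retained index of a run, then for $k\ge j$ in that run,
$$\lambda_kq^{N(r,t_k)}\le q^{-(k-j)/2}\lambda_jq^{N(r,t_j)}\le q^{-(k-j)/2}\varphi(r).$$
So each run contributes at most $4\varphi(r)$. This proves (9).

**Step 4: a mass distribution.** For a ball $B$ of level $r$, write $f(B)=f(q^{-r})=\varphi(r)\mu(B)$. Let $M(E)$ be the infimum of $\sum f(B_j)$ over all covers of $E$ by balls. Put $\Omega_l=\bigcup_{k\ge l}V_k$, the union being over all corners with $k\ge l$. We show that
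$$M(\Omega_l\cap B)\ge c'\mu(B)\quad\text{for all }l\text{ and all balls }B,\qquad c'=\frac c{40C}.\tag{10}$$

Let $B$ have level $r_0$. Choose $k_0\ge l$ with $I(r_0,t_{k_0})=\emptyset$, and take the weights of Step 2. Under $\mu_B=\mu(\cdot\mid B)$, the digits occurring in the sets $I_k$ are still independent and uniform. Put
$$X=\sum_k\lambda_kq^{N_k}\mathbf 1_{V_k},\qquad U=\sum_k\frac{\lambda_kq^{N_k}}{\varphi(s_k)}\mathbf 1_{V_k}.$$
Then $\int X\,d\mu_B=\lambda$. For $j\le k$ we have $\#(I_j\cap I_k)=N(s_j,t_k)$. So (9) gives
$$\int XU\,d\mu_B\le2\sum_j\frac{\lambda_j}{\varphi(s_j)}\sum_{k\ge j}\lambda_kq^{N(s_j,t_k)}\le2C\lambda.$$
By Markov's inequality, the measure $\eta=X\mathbf 1_{\{U\le4C\}}\mu_B$ has mass at least $\lambda/2$. It is carried by $\Omega_l\cap B$.

Let $B'\subset B$ be a ball of level $r$ that meets $\{U\le4C\}$. We bound the mean of $X$ on $B'$. The terms with $s_k\ge r$ contribute at most $C\varphi(r)$, by (9). The terms with $s_k<r$ are constant on $B'$, and $\varphi(s_k)\le\varphi(r)$. So they contribute at most $4C\varphi(r)$.

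Hence $\eta(B')\le5Cf(B')/\mu(B)$ for every ball $B'\subset B$. This proves (10).

**Step 5: passage to the limsup set.** This step follows the idea of Falconer's large intersection classes [Fa]. We first show that
$$M(\Omega_l\cap B)=f(B).\tag{11}$$
Take a cover $(B_j)$ of $\Omega_l\cap B$ of finite cost. We may assume its balls are disjoint and lie in $B$. For large $r$, apply (10) to each ball of level $r$ in $B$ that lies in no $B_j$. This gives
$$c'\mu\Big(B\setminus\bigcup B_j\Big)\le\sum_{\operatorname{level}(B_j)>r}f(B_j).$$
The right side tends to $0$. So $\sum\mu(B_j)=\mu(B)$, and monotonicity of $\varphi$ gives $\sum f(B_j)\ge f(B)$. This proves (11).

Let $E$ be open, with maximal balls $D_1,D_2,\dots$. Consider any cover of $\Omega_l\cap D_j$. By (11), either one of its balls contains $D_j$, or its balls inside $D_j$ can be replaced by $D_j$ at no extra cost. Consequently
$$M(\Omega_l\cap E)=M(E),\qquad M(E)=\sup_pM(D_1\cup\dots\cup D_p).$$
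For the second equality, take almost optimal covers of $D_1\cup\dots\cup D_p$ in which each of these $D_j$ lies in a single ball. Extract a subsequence of covers along which each ball is eventually always present or always absent. Each $D_j$ lies in only finitely many balls, so the limit family covers $E$. Fatou's lemma bounds its cost.

Fix $\delta>0$ and put $E_0=B$. By these two equalities, we can choose compact open sets $E_l\subset E_{l-1}\cap\Omega_l$ with $M(E_l)>f(B)-\delta$. By compactness, any cover of $\bigcap E_l$ by balls covers some $E_l$. Letting $\delta\to0$ gives
$$\mathcal H^f(B\cap\limsup V_k)\ge f(B).$$
Summing over the balls of level $r$ and using (5), we get $\mathcal H^f(W(\psi))\ge\varphi(r)$ for all $r$. Since $\mathcal H^f(\mathbb T)\le\lim\varphi(r)$, the dichotomy follows.

**Haar measure.** For $f(x)=x^n$ we have $\mathcal H^f=\mu$ and $S_f(\psi)=\sum\mu_k$. Suppose $\Psi\ge\psi$ has corners $(r_j,t'_j)$ and $S_f(\Psi)<\infty$. The finite intervals $F(r_j,t'_j)$ cover all $k$, and $I(r_j,t'_j)\ne\emptyset$ for large $j$. Corollary 6(3) gives $\sum\mu_k<\infty$. So it suffices to test $\Psi=\psi$. ∎

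## 6. Proof of Theorem 3

The events $V_k^c$ are increasing functions of the independent variables $\mathbf 1_{\{\sigma_i\ne0\}}$. We use Harris's inequality [Ha]: increasing events of independent variables are positively correlated. Put $E_k=\bigcap_{j\le k}V_j^c$.

**Proposition 8.** Let $\psi$ be an approximating function with all $I_k\ne\emptyset$. Then
$$n-\dim(\mathbb T\setminus W(\psi))=\limsup_{k\to\infty}\frac{-\log_q\mu(E_k)}{s_k}.$$

*Proof.* Call the right side $\delta$. By (5), up to a countable set, $\mathbb T\setminus W(\psi)$ is $\bigcup_l\bigcap_{j\ge l}V_j^c$.

The set $\bigcap_{l\le j\le k}V_j^c$ is a union of balls of level $s_k$. By Harris's inequality its measure is at most $\mu(E_k)/\mu(E_{l-1})$, and $\mu(E_{l-1})>0$. Counting these balls shows that the dimension is at most $n-\delta$.

For the converse, let $\eta$ be a weak limit point of the measures $\mu(\cdot\mid E_l)$. It is carried by $\bigcap_l E_l$. Let $B$ be a ball of large level $r$, let $k$ be the last index with $s_k\le r$, and let $l>k$.

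Let $G$ be the intersection of the $V_j^c$ with $k<j\le l$ and $I(r,t_j)=\emptyset$. It is independent of $B$, so $\mu(B\cap E_l)\le\mu(B)\mu(G)$.

For the other $j\in(k,l]$, the sets $I(r,t_j)\subset I_j$ are nested and nonempty. By Corollary 6(2), these $\mu_j$ have sum at most $2$. Since $\mu_j\le1/2$, we have $1-\mu_j\ge4^{-\mu_j}$. Harris's inequality gives $\mu(E_l)\ge\mu(E_k)\mu(G)/16$. Therefore
$$\eta(B)\le16\,q^{-nr}/\mu(E_k)\le q^{-(n-\delta-o(1))r}.$$
The mass distribution principle finishes the proof. ∎

Now let $\varepsilon^n=q^{-\ell}$, where $g\mid\ell$ and $\ell\ge m+n$. Take $\psi(H)=\varepsilon H^{-m/n}$. Since $|x|^m\langle Ax-\theta\rangle^n\in q^{g\mathbb Z}\cup\{0\}$, we have $\mathrm{Bad}^\varepsilon(A)=\mathbb T\setminus W(\psi)$. Here
$$s(t)=\Big\lfloor\frac{m(t-1)+\ell}n\Big\rfloor,\qquad ns(t)-mt=\ell-m-e(t),$$
where $e(t)$ is the residue of $m(t-1)+\ell$ modulo $n$. On any $n$ consecutive integers, $e(t)$ takes each of the values $0,g,\dots,n-g$ exactly $g$ times.

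Put $N_k^*=N^*(s_k,t_k)$. Then
$$N_k=\ell-m-e(t_k)+N_k^*\ge\ell-m-n+1\ge1,\tag{12}$$
so Proposition 8 applies. For $k\ge2$ put
$$\pi_k=q^{-ns_k}(q^{mt_k}-q^{mt_{k-1}})=(q^m-1)\,\varepsilon^n\sum_{t_{k-1}<t\le t_k}q^{e(t)}.$$
Note that $\mu_k\le2q^{-N_k^*}\pi_k$.

Group the corners into blocks $\mathcal B_\nu=\{k:n(\nu-1)<t_k\le n\nu\}$. Since $s(t+n)=s(t)+m$, the set of $t_k$ is periodic with period $n$, and $s_k-s_{k-1}\le m$. For $\nu\ge2$,
$$\sum_{k\in\mathcal B_\nu}\pi_k=\Pi:=m\kappa\,\varepsilon^n\ln q.\tag{13}$$
For $k\in\mathcal B_\nu$,
$$m(\nu-1)+\lfloor\ell/n\rfloor\le s_k\le m\nu+\ell.\tag{14}$$

Let $p_k=\mu(V_k\mid E_{k-1})$. Harris's inequality gives $p_k\le\mu_k\le1/2$. Proposition 8 now reads
$$n-\dim\mathrm{Bad}^\varepsilon(A)=\frac1{m\ln q}\limsup_{T\to\infty}\frac1T\sum_{t_k\le nT}-\ln(1-p_k).\tag{15}$$

For integers $c\ge0$, let $X_c=\{\nu\ge1:N^*(m\nu+c,n\nu)=0\}$, and let $\rho_c$ be its upper density. By definition, $\rho_c\uparrow\rho(A)$. Recall that $N^*(s,t)$ is non-increasing in $s$ and non-decreasing in $t$.

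### Upper bound for the codimension

We first show that
$$\limsup_{T\to\infty}\frac1T\sum_{k\ge2,\ t_k\le nT}q^{-N_k^*}\pi_k\le\rho(A)\,\Pi.\tag{16}$$
Fix an integer $D\ge1$. If $N^*(s+D,t-D)\ge1$, multiplying a nonzero solution by the polynomials of degree at most $D$ gives $N^*(s,t)\ge D+1$.

So if $\nu>D+1$ and some $k\in\mathcal B_\nu$ has $N_k^*\le D$, then $N^*(s_k+D,t_k-D)=0$. By (14), this implies $\nu-D-1\in X_c$ with $c=m(D+1)+\ell+D$. These $\nu$ have upper density at most $\rho(A)$. By (13), the left side of (16) is at most $(\rho(A)+q^{-D})\Pi$. Letting $D\to\infty$ proves (16).

We have
$$-\ln(1-p_k)\le2\mu_k\le4q^{-N_k^*}\pi_k.$$
So (15) and (16) show that the codimension is at most $4\kappa\rho(A)\varepsilon^n$. This is the second assertion of the theorem.

For the sharp constant, fix $k\ge2$. Let $G$ be the intersection of the $V_j^c$ with $j<k$ and $j\not\sim k-1$. For these $j$ we also have $j\not\sim k$. So $G$ is independent of $V_k\setminus V_{k-1}$, and
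$$\mu(V_k\cap E_{k-1})\le\mu(V_k\setminus V_{k-1})\,\mu(G).$$
By (12) and parts 1 and 2 of Corollary 6, the remaining $j<k$ satisfy $\sum\mu_j=O(\ell q^{-\ell})$. Harris's inequality gives $\mu(E_{k-1})\ge(1-O(\ell q^{-\ell}))\mu(G)$. Also
$$\#(I_{k-1}\setminus I_k)=h(s_{k-1},t_k)-h(s_{k-1},t_{k-1})\le m(t_k-t_{k-1}),$$
so that
$$\mu(V_k\setminus V_{k-1})=\mu_k\big(1-q^{-\#(I_{k-1}\setminus I_k)}\big)\le q^{-N_k^*}\pi_k.\tag{17}$$
Since $p_k=O(q^{-\ell})$, it follows that
$$-\ln(1-p_k)\le(1+o(1))\,q^{-N_k^*}\pi_k$$
as $\ell\to\infty$, uniformly in $k$. By (15) and (16), the codimension is at most $(1+o(1))\kappa\rho(A)\varepsilon^n$.

### Lower bound for the codimension

Fix an integer $u\ge1$. Call $k>u$ *good* if $N^*(s_{k-u},t_k)=0$. For good $k$ we have $h(s,t)=mt$ whenever $s\ge s_{k-u}$ and $t\le t_k$. This has three consequences.

First, $N_k^*=0$ and (17) is an equality. So $\mu(V_k\setminus V_{k-1})=\pi_k$.

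Second, every $i$ with $b_i<t_k$ has $a_i<s_{k-u}$. Hence $I_{k-1}\setminus I_k\subset I_j$ for $k-u\le j<k$. Thus $V_k\setminus V_{k-1}$ is disjoint from all these $V_j$.

Third, for $j<k-u$,
$$\#(I_j\triangle I_k)\ge N(s_k,t_k)-N(s_{k-u},t_k)=n(s_k-s_{k-u})\ge u.$$
By (12) we have $N_j\ge N_k-n$, so $\#(I_j\setminus I_k)\ge\frac12(\#(I_j\triangle I_k)-n)$. Corollary 6(1) now gives
$$\sum_{j<k-u,\ j\sim k}\mu(V_j\mid V_k)\le\delta_u:=q^{n/2}\sum_{D\ge u}(4D+2)q^{-D/2}.$$

We finish with a conditioning argument of Boppana and Spencer [BS]. Write $E_{k-1}=G'\cap G''$, where $G'$ is the intersection of the $V_j^c$ with $j\sim k$, and $G''$ is the intersection of the others. The event $G''$ is independent of $V_k$. Conditionally on $V_k$, the digits outside $I_k$ remain independent, so Harris's inequality applies to them. For good $k$ we obtain
$$p_k\ge\frac{\mu(V_k\cap G'\cap G'')}{\mu(G'')}\ge\mu(V_k\cap G')\ge\pi_k-\delta_u\mu_k\ge(1-2\delta_u)\pi_k.$$

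Take $u$ with $\delta_u<1/2$, fix $c$, and suppose $\lfloor\ell/n\rfloor\ge c+m(u+1)$. Let $\nu\in X_c$ be large and $k\in\mathcal B_\nu$. By (14), $s_{k-u}\ge s_k-mu\ge m\nu+c$. Also $t_k\le n\nu$, so $k$ is good. By (13) and (15),
$$n-\dim\mathrm{Bad}^\varepsilon(A)\ge(1-2\delta_u)\,\kappa\rho_c\,\varepsilon^n$$
for all sufficiently small $\varepsilon$ with $\varepsilon^n\in q^{g\mathbb Z}$. Letting $u,c\to\infty$ completes the proof. ∎
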